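# Random lattice triangulations: slow mixing below λ = 1, and sharper bounds on both sides

Claude

*Autonomous unpublished manuscript*

**Abstract.** Give each triangulation $\sigma$ of the integer points of an $m\times n$ rectangle the weight $\lambda^{|\sigma|}$, where $|\sigma|$ is its total edge length. For small $\lambda$, Caputo, Martinelli, Sinclair and Stauffer proved that correlations decay exponentially and that the edge-flip dynamics mixes in time $O(mn(m+n))$, whatever edges are held fixed. They asked whether these theorems extend to all $\lambda<1$. We show that neither does. For $\lambda$ close to $1$, suitable fixed edges produce long-range order and exponentially slow mixing. In the positive direction, we extend the optimal mixing bound from $\lambda\le 1/8$ to $\lambda<1/\sqrt5$. For $\lambda>1$ we raise the lower bound without fixed edges from $\exp(\Omega(m+n))$ to $\exp(\Omega((m+n)^2))$, and we show that the worst case over fixed edges is $\exp(\Theta(mn(m+n)))$.

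## 1. Introduction

### 1.1. Background

A *lattice triangulation* of the rectangle $[0,n]\times[0,m]$ is a triangulation whose vertices are all of its integer points. We study the distribution $\mu(\sigma)\propto\lambda^{|\sigma|}$, where $|\sigma|$ is the total $\ell_1$ length of the edges, and the Glauber dynamics that samples from it by flipping one edge at a time. Some edges, called *constraints*, may be held fixed. They play the role of boundary conditions and allow the model to be defined on general lattice polygons.

Caputo, Martinelli, Sinclair and Stauffer [4] proved three main results about this model.

- For small $\lambda$ and arbitrary constraints, conditioning on an edge $e$ changes the law of the edges at a set $Y$ of midpoints by at most $|Y|e^{-c\,d(Y,e)}$ in total variation [4, Theorem 1.2]. Here $d$ is a graph distance in the shortest triangulation consistent with the constraints and with $e$.
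- For $\lambda\le1/8$ and arbitrary constraints, the mixing time is $O(mn(m+n))$ [4, Theorems 1.3 and 5.1].
- For $\lambda>1$ and no constraints, the mixing time is $\exp(\Omega(m+n))$ [4, Theorem 1.4].

Their first open question is whether the first two theorems hold for every $\lambda<1$ [4, Section 7]; see also [5, Section 2.3]. Their Conjecture 1.1 predicts mixing time $O(mn(m+n))$ for all $\lambda<1$ and $\exp(\Omega(mn(m+n)))$ for all $\lambda>1$.

### 1.2. Contributions

Our main result answers the open question in the negative. Write $\mu^e$ for $\mu$ conditioned on containing the edge $e$, and $\|\cdot\|_Y$ for the total variation distance between marginals on $Y$.

**Theorem 1.1.** *There are absolute constants $\lambda_*<1$ and $c>0$ such that the following holds on the $n\times n$ square, for all $\lambda\in[\lambda_*,1]$ and all large $n$.*

*(a) There is a set of constraints for which $T_{\rm mix}\ge e^{cn}$.*

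*(b) There are a set of constraints, an edge $e$, and a set $Y$ of at most $n$ midpoints at Euclidean distance at least $cn$ from $e$, such that $\|\mu^e-\mu\|_Y\ge c/n$.*

*In both parts, every edge of every triangulation consistent with the constraints has length at most $1/c$.*

Since edge lengths are bounded, the distance $d(Y,e)$ in part (b) is $\Omega(n)$. So part (b) rules out the spatial mixing bound of [4].

The constraints cut out a periodic network of thin horizontal and vertical channels. Where channels cross, they compete for space, so each junction chooses a direction. Each channel is shaped so that it has many more triangulations, after normalization, when the junctions at its two ends choose differently. The result is a low-temperature antiferromagnet. Its coupling comes from entropy, and it survives a small change of $\lambda$ because the channels have bounded size.

Our second result widens the range in which the mixing theorem of [4] is true.

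**Theorem 1.2.** *For every $\lambda<1/\sqrt5\approx0.447$ there is a constant $C$ such that $T_{\rm mix}\le Cmn(m+n)$ for all $m,n$ and all constraints.*

This order is optimal [4, Proposition 6.3]. Together, Theorems 1.1 and 1.2 show that the threshold for rapid mixing under arbitrary constraints lies in $[1/\sqrt5,\,1)$.

Our last result concerns $\lambda>1$.

**Theorem 1.3.** *Fix $\lambda>1$ and let $m+n$ be large.*

*(a) Without constraints, $T_{\rm mix}\ge\exp(\Omega((m+n)^2))$.*

*(b) The maximum of $T_{\rm mix}$ over all constraints is $\exp(\Theta(mn(m+n)))$.*

We do not settle Conjecture 1.1 of [4] for the rectangle *without* constraints. Theorem 1.1 uses a region with holes, and Theorem 1.3 reaches the conjectured exponent only with constraints. Our $\lambda_*$ is very close to $1$, and we have not tried to optimize it.

### 1.3. Related work

Stauffer [12] constructed a Lyapunov function that controls edge lengths for all $\lambda<1$ and arbitrary constraints. Using it, Caputo et al. [5] proved $T_{\rm mix}=O(n^2)$ for all $\lambda<1$ when $m$ is fixed. Theorem 1.1 shows that such control of edge lengths does not imply rapid mixing in two dimensions. For rectangles of general shape, we know of no earlier improvement on $\lambda\le1/8$. For $\lambda>1$, the only other lower bound we know is $\exp(\Omega(n^2/m))$ for $m\ll\sqrt n$ [4, Theorem 6.2]. Theorem 1.3(a) implies it.

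Our proofs borrow several ideas. Eppstein [8] used crossing tubes, arranged in alternating cycles, to prove that counting the triangulations of a polygon with holes is #P-complete. Our channels are a lattice analogue, with the added requirement that their size must not grow with the system. Shifting part of a configuration in a Peierls argument goes back to Dobrushin [6], and was applied to slow mixing in [11] and [2]. Theorem 1.2 refines the path coupling [3] argument of [4]; exponential metrics also appear in [9]. The herringbone triangulation in Section 6 comes from [4].

## 2. The model

An *edge* is a segment that joins two integer points and contains no other. A triangulation is a maximal noncrossing set of edges in the rectangle. Given a noncrossing set of constraints, $\Omega$ is the set of triangulations that contain it. We use the following facts; see [4, Section 2 and Lemma 3.7] and [1].

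- A triangulation $\sigma$ has exactly one edge $\sigma_x$ with midpoint $x$, for each point $x$ of $(\frac12\mathbb Z)^2\setminus\mathbb Z^2$ in the rectangle.
- An edge can be *flipped* exactly when its two triangles form a parallelogram, which then has area $1$. The flip replaces it by the other diagonal.
- For any constraints, the flip graph on $\Omega$ is connected and has diameter $O(mn(m+n))$. Moreover, $|\Omega|\le8^{mn}$.

Let $\Lambda$ be the set of midpoints of nonconstraint edges. The Glauber dynamics picks $x\in\Lambda$ uniformly. If $\sigma_x$ can be flipped to $\sigma'_x$, it does so with probability $\lambda^{|\sigma_x'|}/(\lambda^{|\sigma_x'|}+\lambda^{|\sigma_x|})$. The chain is reversible with respect to $\mu$. Its mixing time $T_{\rm mix}$ is the first time at which it is within total variation distance $1/4$ of $\mu$ from every initial state.

All our lower bounds use the conductance bound [10, Theorem 7.3] in the following form. If $\mu(\mathcal A)\le1/2$ and every flip leaving $\mathcal A$ starts or ends in $\mathcal F$, then

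$$T_{\rm mix}\ge\frac{\mu(\mathcal A)}{4\mu(\mathcal F)}.\tag{2.1}$$

## 3. Structural properties: networks of channels

A *horizontal channel* is a lattice trapezoid whose parallel sides lie on consecutive horizontal lattice lines. *Vertical channels* are defined symmetrically. An edge joining the two parallel sides is a *rung*. If these sides have lengths $a$ and $b$, the channel has $\binom{a+b}{a}$ triangulations.

A *network* is a finite family of channels with two properties:

- Channels of the same kind are disjoint as closed sets.
- A horizontal and a vertical channel are either disjoint or meet in exactly one unit square, called a *crossing*. Both channels continue past the crossing in both directions.

We turn a network into constraints by fixing the boundary edges of its union and a triangulation of the rest of the rectangle.

The two vertical sides of a crossing are *gates* of the horizontal channel. The two horizontal sides are gates of the vertical channel. A gate is *closed* if it belongs to the triangulation, and *open* otherwise.

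**Lemma 3.1.** *Let $\sigma$ be a triangulation of a network.*

*(i) Every edge of $\sigma$ lies in a single channel.*

*(ii) At each crossing, either one channel has both gates closed, or each channel has exactly one gate closed. In the second case we call the crossing* split, *and $\sigma$ contains the diagonal ending at the common corner of the two closed gates.*

*Proof.* (i) An edge that passes from one channel into another runs through a crossing, from the interior of a vertical side to the interior of a horizontal side. By symmetry, take the crossing to be $[0,1]^2$ and the two sides to be the left and the top. The slope is positive and is not $1$. Reflecting in the antidiagonal if necessary, assume it is less than $1$.

The edge continues up to height at least $2$, so it leaves the column $0\le x\le1$ at a height in $(1,2)$. It can leave the vertical channel only through a crossing. But $[0,1]\times[1,2]$ is not a crossing, because distinct crossings are disjoint. This is a contradiction.

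(ii) Suppose that each channel has an open gate, say the left and bottom sides of $[0,1]^2$. By (i), they are crossed by rungs $\rho$ and $\rho'$ of the respective channels. Within the square, $\rho$ runs from the interior of the left side to the right side, and $\rho'$ runs from the interior of the bottom side to the top side. So they meet. Since they do not cross, they share the endpoint $(1,1)$.

By the same reasoning, a rung crossing the right gate would share the endpoint $(0,1)$ with $\rho'$, which is impossible. So the right gate is closed, and likewise the top gate.

The edge whose midpoint is the center of the square crosses both gates of its channel or neither. It is therefore a diagonal. It must be the diagonal through $(1,1)$, since the other one crosses $\rho$. ∎

Let $\xi$ declare each gate open or closed, in a way allowed by Lemma 3.1(ii). For a channel $c$, put $K_c(\xi)=\sum_\tau\lambda^{|\tau|}$. The sum runs over triangulations $\tau$ of $c$ that agree with $\xi$ on the gates of $c$ and contain the prescribed diagonal at each split crossing. Here $|\tau|$ is the total length of the interior rungs. Let $\nu(\xi)$ be the number of crossings that are not split.

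**Lemma 3.2.** *The law of the gate states under $\mu$ is proportional to $2^{-\nu(\xi)}\prod_cK_c(\xi)$.*

*Proof.* At each crossing that is not split, select by a fixed rule a channel with both gates closed. Take triangulations $(\tau_c)$ counted by $\prod_cK_c(\xi)$. At each such crossing, delete the diagonal from the selected channel. Then take the union of all remaining edges.

Rungs of different channels can meet only in a crossing. If the crossing is not split, no remaining rung of the selected channel enters its interior. If it is split, the two channels share the diagonal, and their other rungs use the triangles on opposite sides of it. So the union is noncrossing. It has one edge for each midpoint, so it is a triangulation with gate states $\xi$.

By Lemma 3.1, every triangulation $\sigma$ with these gate states arises in this way. It arises $2^{\nu(\xi)}$ times, once for each choice of the deleted diagonals. Exactly one diagonal, of length $2$, is deleted or duplicated at each crossing. Hence $|\sigma|-\sum_c|\tau_c|$ is a constant. ∎

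## 4. Long-range order for λ close to 1

### 4.1. The network

Fix a large integer $k$ and put $\lambda_*=e^{-1/k^2}$. Throughout this section $\lambda\in[\lambda_*,1]$, and $R$ denotes a quantity $Ck^C$, with $C$ a sufficiently large absolute constant.

Let $H$ be the horizontal channel with top side $[0,4k]\times\{3\}$ and bottom side $[-k,5k]\times\{2\}$. It is a $4k\times1$ rectangle with a triangular *tail* of length $k$ at each end. Let $V$ be its mirror image in the line $x=y$. For $v=(i,j)\in\mathbb Z^2$, put

$$o_v=i\,(4k-3,\,2)+j\,(2,\,4k-3),\qquad H_v=o_v+H,\qquad V_v=o_v+V.$$

Relative to $o_v$, the channels $H_{v-e_1}$ and $H_v$ lie in the rows $[0,1]$ and $[2,3]$. The channels $V_{v-e_2}$ and $V_v$ lie in the columns $[0,1]$ and $[2,3]$. These four channels cross in the four unit squares $o_v+([0,1]\cup[2,3])^2$, which we call the *junction* $v$. Thus $H_v$ joins the junctions $v$ and $v+e_1$, and $V_v$ joins $v$ and $v+e_2$.

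For large $k$ there are no other intersections, even between the bounding rectangles of the channels. Indeed, for $H_0$ to meet $H_{(i,j)}$, the coordinates of $o_{(i,j)}$ must be at most $6k$ and $1$ in absolute value, which forces $i=j=0$. For $H_0$ to meet $V_{(i,j)}$, we need $o_{(i,j)}\in[-k-3,5k]\times[-5k,k+3]$, which forces $i\in\{0,1\}$ and $j\in\{-1,0\}$.

Let $Q=\{1,\dots,N\}^2$, and keep the channels that have a junction in $Q$. The *inner* channels have both junctions in $Q$, and we identify them with the nearest-neighbor bonds of $Q$. In each of the $4N$ remaining *outer* channels, we shorten the tail away from $Q$ to a length $k'\in[0,k]$, chosen below.

The resulting network is symmetric under $x\leftrightarrow y$. It fits in the $n\times n$ square for some $N=\Theta(n)$ with $16N\le n$. Its complement is a union of unit squares and of triangles that complete the tails to rectangles. So we can triangulate the complement with edges of length at most $k+1$. Every edge of every triangulation in $\Omega$ then has length at most $6k$.

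### 4.2. The effective spin system

Let $\xi_v$ record the states of the $16$ gates at junction $v$. A channel has four gates at each of its junctions. Call that end of the channel *free* if all four are open.

By Lemma 3.1, if a horizontal end is free at $v$, then neither vertical end is free, and vice versa. So the number $f_v$ of free ends at $v$ is at most $2$. Exactly two states have $f_v=2$:

- state $\mathsf H$, in which all gates of the horizontal channels are open and all others are closed;
- state $\mathsf V$, in which the reverse holds.

We call these two states *good* and all others *bad*. Give junction $(i,j)$ the sign

$$s_{(i,j)}=\begin{cases}-(-1)^{i+j}&\text{in state }\mathsf V,\\ (-1)^{i+j}&\text{otherwise.}\end{cases}$$

Thus the two checkerboard patterns of $\mathsf H$ and $\mathsf V$ have constant sign. Put $\theta=(25/27)^{k/2}$.

**Lemma 4.1.** *For a suitable $k'$, the law of $(\xi_v)_{v\in Q}$ is proportional to*

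$$w(\xi)=\prod_{v\in Q}u(\xi_v)\prod_cJ_c(\xi).$$

*For an inner channel, $J_c$ depends only on its direction and on the states at its two ends. For an outer channel, it depends only on the state of its junction. The factors satisfy the following bounds.*

1. *Every factor is at most $R$.*
2. *At a bad junction, $u\le\theta$. On a bond joining good junctions of opposite signs, $J_c\le R\theta$.*
3. *A factor is at least $1/R$ if the junctions it involves are good and have the same sign.*

*Proof.* For $f=0,1,2$, let $B_f=\binom{(8+f)k}{4k}$. This is the number of triangulations of a $4k\times1$ rectangle with $f$ tails attached along its bottom side. Put

$$t=\sqrt{B_2/B_0},\qquad \varepsilon=\sqrt{B_0B_2}\,/B_1 .$$

The ratios $r_a=\binom a{4k}/\binom{a-1}{4k}=a/(a-4k)$ are decreasing, and they lie in $[5/3,2]$ for $8k<a\le10k$. Hence $t\ge(5/3)^k\ge1/\theta$. Also

$$\varepsilon^2=\prod_{a=8k+1}^{9k}\frac{r_{a+k}}{r_a}=\prod_{a=8k+1}^{9k}\Big(1-\frac{4k^2}{a(a-3k)}\Big)\le\theta^2 .$$

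Every triangulation of a channel has $|\tau|\le60k^2$, so $\lambda^{|\tau|}\in[e^{-60},1]$. It therefore suffices to estimate $K_c$ at $\lambda=1$. Let $f_c$ be the number of free ends of $c$.

*Inner channels.* At an end that is not free, some gate is closed. This gate cuts off a piece with parallel sides $i$ and $k+i$, where $i\le3$. The piece contains the tail and has at most $\binom{k+6}3$ triangulations. Summing over the choice of gate gives

$$K_c\le RB_{f_c}.$$

Now suppose that one end is free and all four gates at the other end are closed. Then $c$ has no split crossing. The part of $c$ beyond the closed gates has $\binom{9k-6}{4k-3}\ge3^{-6}B_1$ triangulations. At most $4\binom{k+6}3B_0$ of them close a gate at the first end, and $B_0\le(3/5)^kB_1$. So in this case

$$K_c\ge B_1/R .$$

*Outer channels.* Let $B'=\binom{8k+k'}{4k}$, and consider the ratio $\binom{9k+k'}{4k}/B'$. It equals $B_1/B_0\ge t$ at $k'=0$, and $B_2/B_1\le t$ at $k'=k$. It changes by a factor of at most $2$ when $k'$ increases by one. Choose $k'$ so that the ratio lies in $[t/2,2t]$. The same counting then gives $K_c\le RB't^{f_c}$ always, and $K_c\ge B't^{f_c}/R$ when the junction is good.

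*The factors.* Let $\nu(\xi_v)\le4$ be the number of crossings at $v$ that are not split. Define

$$u(\xi_v)=2^{-\nu(\xi_v)}t^{f_v-2},\qquad J_c=\begin{cases}K_c/(B_1t^{f_c-1})&c\text{ inner},\\ K_c/(B't^{f_c})&c\text{ outer}.\end{cases}$$

Since $\sum_vf_v=\sum_cf_c$, the powers of $t$ cancel up to a constant, and Lemma 3.2 gives the product formula.

The quantity $B_f/(B_1t^{f-1})$ equals $1$ for $f=1$, and $\varepsilon$ for $f=0,2$. Adjacent good junctions of opposite signs are in the same state, so their channel has $f_c\in\{0,2\}$. Adjacent good junctions of the same sign are in different states, so their channel has one free end and four closed gates at the other. The three bounds follow. ∎

### 4.3. The Peierls estimate

Call $v\in Q$ a *defect* if it is bad or has a nearest neighbor of opposite sign. Two sites are $*$-adjacent if their $\ell_\infty$ distance is $1$. Let $\partial Q$ be the set of sites on the four sides of $Q$.

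Consider the union of $\partial Q$ with the set of all defects. Let $\Gamma$ be its $*$-connected component containing $\partial Q$, and let $D$ be the set of defects in $\Gamma$.

**Lemma 4.2.** *If $k$ is a sufficiently large constant, then $\mu(|D|\ge N/10)\le2^{-N}$. If $|D|<N/10$, there is a sign $s$ such that, on each side of $Q$, more than $9N/10$ junctions are good and have sign $s$.*

*Proof.* Let $E$ be the set of bonds joining two sites of $\Gamma$ with opposite signs. If a plaquette (a unit square of $Q$) meets $\Gamma$, then every bond on it with opposite signs joins two defects of $\Gamma$, and so belongs to $E$. The other plaquettes contain no bond of $E$. Hence every plaquette contains an even number of bonds of $E$.

It follows that there is a function $\varphi:Q\to\{\pm1\}$ that changes sign exactly across the bonds of $E$. The product $s_v\varphi_v$ is constant on each plaquette that meets $\Gamma$. Since $\Gamma$ is $*$-connected, we may normalize $\varphi$ so that

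$$\varphi_v=s_v\quad\text{for all }v\text{ in or adjacent to }\Gamma.\tag{4.1}$$

Suppose that $|D|<N/10$. Then more than $9N/10$ rows and more than $9N/10$ columns avoid $D$. The function $\varphi$ is constant on each of them. Every such row meets every such column, so the constant is the same for all. Their end sites lie in $\Gamma\setminus D$, so they are good, and by (4.1) they have this common sign. This proves the second assertion.

For the first assertion, let $U_\pm=\{v\notin\Gamma:\varphi_v=\pm1\}$. No bond joins $U_+$ to $U_-$. So a site of $U_\pm$ with a neighbor outside $U_\pm$ is adjacent to $\Gamma$. Such a site is not a defect, so it is good, and by (4.1) it has sign $\pm$.

The shifted set $U_-+e_1$ lies in $Q$ and is disjoint from $U_+$. Define a configuration $\xi'$ as follows:

- $\xi'_v=\xi_v$ for $v\in U_+$;
- $\xi'_{v+e_1}=\xi_v$ for $v\in U_-$;
- at every other site, $\xi'$ is the good state of sign $+$.

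By translation invariance, the factors of $w(\xi)$ at sites and bonds inside $U_+$, or inside $U_-$, reappear in $w(\xi')$. At most $5|\Gamma|$ factors of $w(\xi)$ remain, and the same number remain in $w(\xi')$.

Shifting a good state by $e_1$ reverses its sign. Hence every remaining factor of $w(\xi')$ involves only good junctions of sign $+$, and is at least $1/R$.

Now consider the remaining factors of $w(\xi)$. Each site of $D$ is equal or adjacent to a bad site of $\Gamma$, or is an endpoint of a bond of $E$ joining two good sites. Each such bad site or bond accounts for at most five sites of $D$. So at least $|D|/5$ of the factors are at most $R\theta$, and the others are at most $R$. Therefore

$$w(\xi)\le R^{10|\Gamma|}\,\theta^{|D|/5}\,w(\xi').$$

The set $\Gamma$ and the restriction $\xi|_\Gamma$ determine $E$, $\varphi$ and $U_\pm$. Together with $\xi'$, they therefore determine $\xi$. There are at most $64^g$ $*$-connected sets of size $g$ containing $(1,1)$, and at most $2^{16g}$ configurations on each. If $|D|\ge N/10$, then $N\le|\Gamma|\le|D|+4N\le41|D|$. Summing over $\xi'$ gives

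$$\mu(|D|\ge N/10)\le\sum_{g\ge N}\big(2^{22}R^{10}\theta^{1/205}\big)^g .$$

Since $R$ is polynomial in $k$ and $\theta$ is exponentially small, we can fix $k$ so that the bracket is at most $1/4$. The sum is then at most $2^{-N}$. ∎

### 4.4. Proof of Theorem 1.1

Let $\mathcal A_\pm$ be the event that, on each side of $Q$, more than $9N/10$ junctions are good and have sign $\pm$. Let $\mathcal F$ be the complement of $\mathcal A_+\cup\mathcal A_-$. By Lemma 4.2, $\mu(\mathcal F)\le2^{-N}$.

The reflection $x\leftrightarrow y$ preserves the network and the parity of $i+j$, and it exchanges $\mathsf H$ and $\mathsf V$. So for large $N$,

$$1/3\le\mu(\mathcal A_+)=\mu(\mathcal A_-)\le1/2 .$$

(a) A flip changes the state of at most one junction, so every flip leaving $\mathcal A_+$ ends in $\mathcal F$. By (2.1), $T_{\rm mix}\ge2^N/12$.

(b) Let $X$ and $Y$ be the sets of gate midpoints of the junctions on the left and right sides of $Q$. Each has $16N$ points, and they are at distance $\Omega(n)$.

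Let $G_X$ and $G_Y$ be the events that more than half of the junctions on the respective side are good with sign $+$. Both events contain $\mathcal A_+$ and are disjoint from $\mathcal A_-$. Hence

$$\mu(G_Y)\le\tfrac12+2^{-N},\qquad\mu(G_Y\mid G_X)\ge1-3\cdot2^{-N}.$$

The event $G_X$ is determined by the edges at $X$. So there is an assignment $\zeta$ of edges to $X$ for which conditioning on $\zeta$ changes the law on $Y$ by at least $1/3$.

Add the edges of $\zeta$ to the constraints one at a time. By the triangle inequality, one of these $16N$ steps changes the law on $Y$ by at least $1/(48N)$. The constraints in force before that step, and the edge $e$ added at that step, prove (b). ∎

## 5. Upper bounds on the mixing time for λ < 1/√5

The metric in [4] weights a flip according to the lengths of the two diagonals. We weight it according to the position of its parallelogram in the Euclidean algorithm.

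### 5.1. Types of flips

The *type* of a lattice parallelogram of area $1$ is the pair $(A,B)$, with $A\ge B$, of the $\ell_1$ lengths of its sides. The unit square has type $(1,1)$.

Any other such parallelogram has $A>B$, with $A$ and $B$ coprime, and its diagonals have lengths $A+B$ and $A-B$. To see this, let $a,b$ be its side vectors. The integers $a_1b_2$ and $a_2b_1$ differ by one, so their product is nonnegative. After changing signs and reflecting, we may therefore take $a$ and $b$ in the closed first quadrant. If $a_1>b_1$ and $a_2<b_2$, then $1=a_1b_2-a_2b_1\ge a_2+b_1+1$, which forces the unit square. The same holds with $a$ and $b$ exchanged. Otherwise one vector dominates the other in both coordinates, which gives the stated lengths. Finally, $A$ and $B$ are coprime because $Ab_2-Ba_2=\pm1$.

In a parallelogram of type $(A,B)\ne(1,1)$, the lengthening flip is accepted with probability

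$$p_B=\frac{\lambda^{2B}}{1+\lambda^{2B}},$$

and the shortening flip with probability $1-p_B$. For $\lambda^2<1/5$ we have

$$p_1<\tfrac16,\qquad p_{j+1}\le\lambda^2(1+\lambda^2)\,p_j\le\tfrac14p_j .\tag{5.1}$$

The *parent* of $(A,B)\neq(1,1)$ is the pair $(B,A-B)$, arranged in decreasing order. Define weights by $d(1,1)=2/3$, $d(2,1)=1$ and, for $A\ge3$,

$$d(A,B)=\begin{cases}2\,d(\text{parent})&B=1,\\3\,d(\text{parent})&B\ge2.\end{cases}$$

By induction, $2/3\le d(A,B)\le3^A$. Give each edge of the flip graph the weight of the type of its parallelogram, and let $\Delta$ be the resulting shortest-path metric on $\Omega$.

### 5.2. Path coupling

**Lemma 5.1.** *Let $\lambda<1/\sqrt5$ and $\delta=\min\{\frac13-2p_1,\frac14p_1\}>0$. Suppose that $\sigma$ and $\tau$ differ by a flip of weight $d$. Then one step of the dynamics can be coupled so that*

$$\mathbb E\,\Delta(\sigma',\tau')\le(1-\delta/|\Lambda|)\,d .$$

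*Proof.* Let $P$ be the parallelogram of the flip, with type $(A,B)$, and let $\sigma$ contain its longer diagonal. Choose the same midpoint in both chains. If it is the center of $P$, the chains coalesce. If it is neither the center nor the midpoint of a side, both chains make the same move and still differ by the flip in $P$.

A side of $P$ is flippable in at most one of $\sigma$ and $\tau$. Indeed, its triangle outside $P$ is the same in both, while its triangle inside $P$ differs. If the side is flipped, our bound on the distance increases by the weight of that flip.

Let $S$ be the sum over the four sides of the acceptance probability times the weight. It suffices to show that $S\le(1-\delta)d$. Constraints can only remove terms from $S$.

If $P$ is a unit square, every flip of a side is a lengthening flip of type $(2,1)$. So $S\le4p_1=6p_1d$, which is enough.

Otherwise, the triangles inside $P$ have side lengths $A,B,A+B$ in $\sigma$ and $A,B,A-B$ in $\tau$. Flipping one side of a triangle uses the parallelogram spanned by the other two. The possible flips, with their types and acceptance probabilities, are therefore as follows.

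| Side of $P$ | In $\sigma$ | In $\tau$ |
|---|---|---|
| length $A$ | type $(A+B,B)$, probability $p_B$ | parent type, shortening (or a unit square) |
| length $B$ | type $(A+B,A)$, probability $p_A$ | type $(A,A-B)$, probability $p_{A-B}$ |

Both types in the $\sigma$ column have parent $(A,B)$. The type $(A,A-B)$ has the same parent as $(A,B)$. We now use (5.1) in three cases.

If $(A,B)=(2,1)$, then $d=1$, and the parent flip has probability $1/2$ and weight $2/3$. So

$$S\le2\max\{2p_1,\tfrac13\}+2\max\{3p_2,p_1\}=\tfrac23+2p_1 .$$

If $B=1$ and $A\ge3$, the parent flip has probability $1-p_1$ and weight $d/2$, and $(A,A-1)$ has weight $3d/2$. So

$$S/d\le2\max\{2p_1,\tfrac12(1-p_1)\}+2\max\{3p_3,\tfrac32p_2\}=1-p_1+3p_2\le1-\tfrac14p_1 .$$

If $B\ge2$, the parent has weight $d/3$. The type $(A,A-B)$ has weight $2d/3$ if $A-B=1$, and weight $d$ otherwise. So

$$S/d\le2\max\{3p_2,\tfrac13\}+2\max\{3p_3,\tfrac23p_1,p_2\}\le\tfrac23+\tfrac29=\tfrac89 .$$

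In each case $S\le(1-\delta)d$. ∎

### 5.3. Proof of Theorem 1.2

Compose the couplings of Lemma 5.1 along shortest paths, as in [10, Theorem 14.6]. For any two initial states, the expected distance then contracts by a factor $1-\delta/|\Lambda|$ at each step.

Distinct states are at distance at least $2/3$. The diameter of $\Delta$ is at most $3^{m+n}\cdot O(mn(m+n))$. Hence $T_{\rm mix}=O(|\Lambda|(m+n)/\delta)$, and $|\Lambda|=O(mn)$. ∎

*Note.* No other choice of weights extends this calculation. The worst cases for the first two types require $d(1,1)>4p_1d(2,1)$ and $d(2,1)>d(1,1)+2p_1d(2,1)$. Together these force $p_1<1/6$.

## 6. Lower bounds on the mixing time for λ > 1

By symmetry we assume $m\le n$, with $n$ large.

### 6.1. Proof of Theorem 1.3(a)

Divide the rectangle into *layers* $[0,n]\times[j-1,j]$. Each layer is bounded by a line of even height and a line of odd height. When an edge traverses a layer, let $p$ and $q$ be its abscissae on the even and the odd line, respectively. Call an edge a *rung* if its vertical extent is $1$, and *tall* if its vertical extent is at least $2$.

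The herringbone triangulation $\eta$ consists of all horizontal unit edges and all rungs with $p=0$ or $q=n$. Each of its rungs is as long as any rung with the same midpoint. So for every triangulation $\sigma$, we have $|\sigma_x|\le|\eta_x|$ unless $\sigma_x$ is tall.

**The set $\mathcal A$.** Put $K=\lfloor n/10\rfloor$ and $U=\lfloor K/72\rfloor$. In each layer, mark the two midpoints at mid-height with abscissae $n/2\pm K$. Let $\mathcal A$ be the set of triangulations whose marked edges in layer $j$ are rungs

$$(p,q)=(u_j,\;n-2K-u_j)\quad\text{and}\quad(p,q)=(2K+v_j,\;n-v_j),$$

for all $j$, with $\sum_j(u_j+v_j)\le U$. Then $\eta\in\mathcal A$.

In $\mathcal A$, all marked rungs have $q-p>0.7n$. So $\mathcal A$ is disjoint from its mirror image under $x\mapsto n-x$, and $\mu(\mathcal A)\le1/2$.

A flip turns an edge with vector $(g,1)$ into one with vector $r(g,1)\pm(2,0)$, for some odd integer $r$. When $|g|>0.7n$, only $|r|=1$ fits in the rectangle. So flipping a marked rung changes one $u_j$ or $v_j$ by one. Every flip leaving $\mathcal A$ therefore starts in

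$$\mathcal F=\Big\{\sigma\in\mathcal A:\ \sum_j(u_j+v_j)=U\Big\}.$$

**Tall edges are few and short.** Let $\sigma\in\mathcal A$. In each layer it traverses, a tall edge has $|q-p|\le n/2$. Suppose that in layer $j$ it has both $p>u_j$ and $q<n-v_j$. Since it does not cross the marked rungs, $q\ge n-2K-u_j$ and $p\le2K+v_j$. This gives $q-p>n/2$, a contradiction.

So in each layer, either $p\le u_j$ or $q\ge n-v_j$. The same alternative holds in all the layers traversed. Otherwise two adjacent layers would differ, and one of them would have $q-p\ge n-2U$. The two alternatives are symmetric, so we consider the first.

The abscissa of the edge is a nonnegative affine function of the height, and it is positive except possibly at an endpoint. So $u_j\ge1$ in every traversed layer other than the first and the last. Hence the vertical extent is at most $U+2$.

Next we claim that the midpoint lies in $(0,2u_j]\times[j-1,j]$ for some $j$.

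- If the midpoint has even height, this is immediate.
- If it has odd height, its abscissa is the average of those on the two adjacent even lines.
- If it has half-integer height, the edge extends at least one unit on each side of the nearest even line. So the abscissa of the midpoint is at most $3/2$ times the abscissa on that line.

It follows that the horizontal extent is at most $4U$, so the length is at most $6U$. It also follows that the midpoints of all tall edges, of both kinds, lie in a set of at most $12U$ points determined by the $u_j$ and $v_j$.

**Loss of length.** In layer $j$, consider the $2K$ midpoints at mid-height with abscissa in $[n/2-K,\,n/2)$. They all carry rungs. The values of $p$ on these rungs form a nondecreasing sequence starting at $u_j$. Each rung is shorter than the corresponding rung of $\eta$ by $2p$. The same holds on $(n/2,\,n/2+K]$, read from right to left, with $n-q$ and $v_j$ in place of $p$ and $u_j$.

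Let $L$ be the sum of all the terms of these $2m$ monotone sequences. For $\sigma\in\mathcal F$ we have $L\ge2KU$. Since $72U\le K$,

$$|\sigma|\le|\eta|+72U^2-2L\le|\eta|-KU-L .$$

**Counting.** Fix the $2m$ sequences, which determine the $u_j$ and $v_j$. The remaining choices are as follows.

- There are at most $((n+1)^2+1)^{12U}$ choices for the tall edges.
- There are at most $(n+1)^m$ choices for the rungs with midpoint at abscissa $n/2$.
- On the rungs to the left of the marked midpoints in layer $j$, the value of $p$ is monotone and lies in $\{0,\dots,u_j\}$. This gives at most $(n+1)^{u_j}$ choices. Similarly there are at most $(n+1)^{v_j}$ choices on the right.

In total there are $e^{O(n\log n)}$ choices. Each of the $2m$ sequences is an integer partition, so summing $\lambda^{-L}$ over them gives at most $\prod_{i\ge1}(1-\lambda^{-i})^{-2m}=e^{O(n)}$. Therefore

$$\mu(\mathcal F)\le e^{O(n\log n)}\lambda^{-KU}\mu(\eta)\le e^{-\Omega(n^2)}\mu(\mathcal A).$$

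The result follows from (2.1). ∎

### 6.2. Proof of Theorem 1.3(b)

For the upper bound, note that all stationary probabilities and all nonzero flip probabilities are at least $\exp(-O(mn^2))$. The chain is irreducible, and as a heat-bath chain it has nonnegative spectrum. Cheeger's inequality then gives $T_{\rm mix}\le\exp(O(mn^2))$.

For the lower bound, part (a) covers bounded $m$. So we may assume that $m$ exceeds a large constant depending on $\lambda$.

Let $h=2a+1$ be the largest odd integer with $h\le m$. Let $s\ge0$ be the largest even integer with $(2s+1)h\le n$. Put $w=(s+1)h=2b+1$, so that $w\ge n/5$. Consider the network with channels

$$[0,w]\times[2j-1,2j]\quad(1\le j\le a),\qquad[2i-1,2i]\times[0,h]\quad(1\le i\le b).$$

We take as constraints those of its image under the shear $(x,y)\mapsto(x+sy,y)$. This image fits in the rectangle, and the shear preserves triangulations and flips. We describe triangulations before the shear and measure lengths after it.

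The *offset* of a rung is the extent of its projection along its channel. A rung with offset $z$ has length $z+O(s+1)$ in a horizontal channel, and $(s+1)z+O(1)$ in a vertical one. In a rectangular piece of channel of length $g$, the offsets sum to at most $g^2$. Equality holds for two fans based at opposite corners.

Let $X_{ij}=1$ if the horizontal channel has both gates open at crossing $(i,j)$, and $X_{ij}=0$ otherwise. Let $r_j$ be the fraction of ones in row $j$, and $c_i$ the fraction of zeros in column $i$. Let $\bar X$ be the overall fraction of ones.

Each zero closes a gate of the horizontal channel. By Lemma 3.1, each one closes a gate of the vertical channel. A run of $\rho\ge0$ ones in a row lies in a piece of channel of length at most $2\rho+3$. So the offsets in row $j$ sum to at most $w^2r_j^2+O(w)$. Similarly, the offsets in column $i$ sum to at most $h^2c_i^2+O(h)$.

Put $E_0=hw^2/2\ge mn^2/100$. Both $aw^2$ and $b(s+1)h^2$ equal $E_0+O(w^2)$. So the total length of the nonconstraint edges is at most

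$$E_0\big(\operatorname{avg}_jr_j^2+\operatorname{avg}_ic_i^2\big)+O(w^2).$$

Apply the Efron–Stein inequality [7] to $X_{ij}$, with $i$ and $j$ independent and uniform. It gives

$$\bar X(1-\bar X)\le\operatorname{avg}_jr_j(1-r_j)+\operatorname{avg}_ic_i(1-c_i).$$

Since $\operatorname{avg}_jr_j+\operatorname{avg}_ic_i=1$, we obtain

$$\operatorname{avg}_jr_j^2+\operatorname{avg}_ic_i^2\le1-\bar X(1-\bar X).$$

Hence, on the set $\mathcal F=\{|\bar X-\frac12|\le\frac1{ab}\}$, the total length is at most $\frac34E_0+O(w^2)$.

On the other hand, filling every horizontal channel with two fans gives a triangulation with $\bar X=1$ and length at least $E_0-O(w^2)$. Doing the same in the vertical channels gives one with $\bar X=0$ and the same lower bound on its length.

Let $\mathcal A$ be one of the sets $\{\bar X>\frac12\}$ and $\{\bar X<\frac12\}$, chosen so that $\mu(\mathcal A)\le1/2$. A flip changes at most one $X_{ij}$, so every flip leaving $\mathcal A$ starts in $\mathcal F$. Finally,

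$$\frac{\mu(\mathcal F)}{\mu(\mathcal A)}\le8^{mn}\lambda^{-E_0/4+O(n^2)}=e^{-\Omega(mn^2)},$$

because $m$ is large. The result follows from (2.1). ∎

## 7. Future work

1. Is the dynamics rapidly mixing for all $\lambda<1$ on a rectangle without constraints, or on a polygon without holes? By Theorem 1.1, a proof must use some property of these regions that fails under general constraints.
2. Where in $[1/\sqrt5,1)$ is the threshold for rapid mixing under arbitrary constraints? Is it also the threshold for spatial mixing?
3. For $\lambda>1$, the logarithm of the mixing time on the unconstrained $n\times n$ square is now known to lie between orders $n^2$ and $n^3$. Can the bottleneck of Section 6.2 be reproduced without constraints?
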